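\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage{theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
{\theorembodyfont{\upshape}\newtheorem{example}[lemma]{Example}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\T}{{\bf T}}
\newcommand{\rme}{{\rm e}}
\newcommand{\rmd}{{\rm d}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\alp}{\alpha}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dom}{{\rm Dom}}
\newcommand{\osc}{{\rm osc}}
\newcommand{\Lip}{{\rm Lip}}
\newcommand{\dist}{{\rm dist}}
\renewcommand{\Re}{{\rm Re}\,}
\renewcommand{\Im}{{\rm Im}\,}
\newcommand{\norm}{\Vert}
\newcommand{\Proof}{\underbar{Proof}{\hskip 0.1in}}
\title{Quantitative Triviality of the\\ Peripheral Point Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
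\begin{document}
\maketitle

\begin{abstract}
Let $Z$ generate a positive contraction semigroup on $l^p(X)$, where
$1\leq p<\infty$. We prove that every unit vector $f\in\Dom(Z)$ and
every real $\theta\neq0$ satisfy $\sum|f(x)|^{2p}\leq r/\pi+17pr^2$,
where $r=\norm Zf-i\theta f\norm/|\theta|$. The constant $1/\pi$ and
the order in $p$ and $r$ are optimal. We give an exact form for
eigenvectors of Markov semigroups and a version for Feller
semigroups. Without any growth hypothesis, we show that a non-zero
imaginary eigenvalue forces a positive orbit to diverge, and that
the divergence can be arbitrarily slow.
\end{abstract}

\section{Introduction}

Let $Z$ be the generator of a positive, strongly continuous semigroup
$T_t=\rme^{Zt}$ on the complex space $\cB=L^p(X,\rmd x)$, where
$1\leq p<\infty$, and put
\[
P=\{\theta\in\R: Zf=i\theta f\mbox{ for some non-zero }f\in\Dom(Z)\}.
\]
Davies \cite[Theorems 9 and 12]{D} proved that $P\subseteq\{0\}$ for
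contraction semigroups which act on $l^p(X)$ or have the Feller
property. We replace this qualitative statement by an inequality
valid on the whole domain of $Z$. For contraction semigroups on
$l^p(X)$, Theorem~\ref{main} states that
\begin{equation}
\sum_{x\in X}|f(x)|^{2p}\leq \frac r\pi+17pr^2,\qquad
r=\frac{\norm Zf-i\theta f\norm}{|\theta|},\label{eqmain}
\end{equation}
whenever $\norm f\norm=1$ and $\theta\neq0$. Davies' result is the
case $r=0$. The constants do not depend on $X$ or on the semigroup,
and $i\theta$ may belong to the spectrum. For a non-real eigenvalue
$\lam$ of a Markov generator on $l^1(X)$, with eigenvector $f$,
Theorem~\ref{markov} gives the sharp bound
\begin{equation}
|\Im\lam|\leq\cot\bigl(\pi/N(f)\bigr)\,|\Re\lam|,\qquad
N(f)=\norm f\norm_1^2/\norm f\norm_2^2 .\label{eqDD}
\end{equation}
Theorem~\ref{feller} is the analogue of (\ref{eqmain}) for Feller
semigroups. Theorems~\ref{diverge} and~\ref{slow} remove the
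contraction hypothesis. They show in particular that, on $l^p(X)$, a
bound $\norm T_t\norm\leq\omega(t)$ with $\inf\omega>1$ guarantees
$P\subseteq\{0\}$ if and only if
$\liminf_{t\to\infty}\omega(t)<\infty$.

The inclusion $P\subseteq\{0\}$ is known in considerable generality.
Greiner \cite{Gr} proved it for contraction semigroups on $L^p$ which
contain a kernel operator, and Arendt \cite{A} extended this to Abel
bounded semigroups. Keicher \cite{K} and Wolff \cite{W} treated
atomic Banach lattices, and Gerlach \cite{G} irreducible semigroups
which dominate a compact or kernel operator. The papers \cite{GG,GH}
identified AM-compactness as the relevant property and dispensed with
continuity in $t$. These results are qualitative, and each makes some
boundedness assumption. When $X$ is finite, (\ref{eqDD}) with $N(f)$
replaced by its upper bound $|X|$ is a classical theorem of Dmitriev
and Dynkin \cite{DD}. See \cite{OIK,KOI} for other eigenvalue bounds
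for finite chains, in terms of cycle affinities and winding numbers.

Our proofs test the semigroup against convex functions of $f$. We
call $h:\C\to\R$ sublinear if it is convex and positively
homogeneous. Such a function has Lipschitz constant
$\max_{|z|=1}h(z)$. We use the standard description of support
functions in the plane: if $\Psi$ is a real continuous function on
$\T=\R/2\pi\Z$, then $h(\rho\rme^{i\alp})=\rho\Psi(\alp)$ is
sublinear if and only if $\Psi''+\Psi\geq0$ as a distribution. We
also need a well-known form of Jensen's inequality, of which
\cite[Proposition 5]{D} is the case $h(z)=|z|$.

\begin{lemma}\label{jensen}
If $T$ is a positive operator on $\cB$ and $h$ is sublinear then
$h(Tf)\leq T(h(f))$ for all $f\in\cB$.
\end{lemma}

\Proof There are real-linear functions $\ell_n\leq h$ such that
$\max\{\ell_1,\ldots,\ell_n\}$ converges to $h$ uniformly on the unit
circle. For each $n$ we have
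$\ell_n(Tf)=T(\ell_n(f))\leq T(h(f))$. Take finite maxima and pass to
the limit.

\section{Positive Contraction Semigroups}\label{secpos}

In this section $T_t$ is a positive contraction semigroup. We fix
$f\in\Dom(Z)$ with $\norm f\norm=1$ and a real $\theta\neq0$, and put
\[
\eps=\norm Zf-i\theta f\norm,\qquad r=\eps/|\theta|.
\]
After conjugating $f$ if necessary we may suppose that $\theta>0$.
Integrating the derivative of $\rme^{-i\theta t}T_tf$ gives
\begin{equation}
\norm T_tf-\rme^{i\theta t}f\norm\leq\eps t.\label{eqapprox}
\end{equation}
Let $\nu$ be the probability measure $|f(x)|^p\rmd x$, and let $\mu$
be its image under the map $\arg f$ into $\T$. We write $m$ for the
normalized Lebesgue measure on $\T$ and put $m(w)=\int w\,\rmd m$. The
right derivative of $w$ is denoted by $w'_+$, and
$\osc(w)=\max w-\min w$.

\begin{lemma}\label{semiconvex}
Let $w:\T\to\R$ be continuous, and suppose that $w''\geq-B$ as a
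distribution, where $B>0$. Then
\[
\int w'_+\,\rmd\mu\leq r\bigl(B+3p\,\osc(w)\bigr).
\]
\end{lemma}

\Proof The function $w(\alp)+B\alp^2/2$ is convex on $\R$. Hence $w$
is Lipschitz, $w'_+$ exists everywhere and has bounded variation on
$\T$, and
\[
w(\alp+y)\geq w(\alp)+yw'_+(\alp)-By^2/2
\]
for all real $y$. The choice $y=w'_+(\alp)/B$ yields
$(w'_+)^2\leq2B\,\osc(w)$. Put
\[
c=B/p+2\,\osc(w),\qquad F=c+w-\min w,\qquad M=c+\osc(w),
\]
so that $c\leq F\leq M$. Since $pc\geq B$ we have
$pc^2\geq Bc+2B\,\osc(w)$. Therefore, in the sense of measures,
\[
(\log F)''=\frac{F''}{F}-\frac{(F')^2}{F^2}
\geq-\frac Bc-\frac{2B\,\osc(w)}{c^2}\geq-p.
\]
It follows that $\Psi=F^{1/p}$ satisfies
$\Psi''\geq p^{-1}(\log F)''\,\Psi\geq-\Psi$. Thus
$h(\rho\rme^{i\alp})=\rho\Psi(\alp)$ is non-negative and sublinear,
with Lipschitz constant $M^{1/p}$. By (\ref{eqapprox}) and
Lemma~\ref{jensen},
\[
\norm h(\rme^{i\theta t}f)\norm
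\leq\norm h(T_tf)\norm+M^{1/p}\eps t
\leq\norm h(f)\norm+M^{1/p}\eps t.
\]
The $p$th power of the left-hand side is
$\int F(\alp+\theta t)\,\rmd\mu(\alp)$, and equality holds throughout
at $t=0$. Taking right derivatives of the $p$th powers at $t=0$, by
dominated convergence, we obtain
\[
\theta\int w'_+\,\rmd\mu\leq p\norm h(f)\norm^{p-1}M^{1/p}\eps
\leq pM\eps=\bigl(B+3p\,\osc(w)\bigr)\eps.
\]

\begin{lemma}\label{equi}
If $g:\T\to\R$ is Lipschitz then
\[
\left|\int g\,\rmd\mu-m(g)\right|\leq
r\left(\Lip(g)+3p\int_0^{2\pi}(g-m(g))_+\,\rmd\alp\right).
\]
If $g\geq0$, the last integral is at most $\int_0^{2\pi}g\,\rmd\alp$.
\end{lemma}

\Proof We may assume that $g$ is not constant. Let $w$ be a primitive
of $g-m(g)$. It is periodic, $|w''|\leq\Lip(g)$, and $\osc(w)$ is at
most the integral of $(g-m(g))_+$. Apply Lemma~\ref{semiconvex} to
$w$ and to $-w$. If $g\geq0$ then $(g-m(g))_+\leq g$.

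\medskip
We now apply Lemma~\ref{semiconvex} to a function which has a corner
at every atom of $\mu$.

\begin{theorem}\label{main}
Let $Z$ generate a positive contraction semigroup on $l^p(X)$, where
$X$ is countable and $1\leq p<\infty$. If $f\in\Dom(Z)$,
$\norm f\norm=1$, $0\neq\theta\in\R$ and
$r=\norm Zf-i\theta f\norm/|\theta|$, then
\[
\sum_{x\in X}|f(x)|^{2p}\leq\frac r\pi+17pr^2.
\]
\end{theorem}

\Proof Define even functions on $\T$ by putting, for $|\alp|\leq\pi$,
\[
\eta(\alp)=\sqrt p\,(1-\sqrt p\,|\alp|)_+,\qquad
k(\alp)=\frac1{6\sqrt p}(1-\sqrt p\,|\alp|)_+^3.
\]
Then $k''=\eta-\delta_0$, where $\delta_0$ is the Dirac measure. The
function $\eta$ has Lipschitz constant $p$ and integral $1$, while
$k$ has Lipschitz constant $1/2$ and integral $1/(12p)$.
Lemma~\ref{equi}, applied to their translates, gives
\[
\eta*\mu\leq\frac1{2\pi}+4pr,\qquad |k*\mu-m(k)|\leq\frac{3r}4.
\]
Hence $w=-k*\mu$ satisfies
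\[
w''=\mu-\eta*\mu\geq-\Bigl(\frac1{2\pi}+4pr\Bigr),\qquad
\osc(w)\leq\frac{3r}2.
\]
The function $k'_+$ is odd on $\T\setminus\{0\}$ and $k'_+(0)=-1/2$.
So only the diagonal contributes to the double integral in
\[
\int w'_+\,\rmd\mu=-\iint k'_+(\alp-\beta)\,\rmd\mu(\alp)\rmd\mu(\beta)
=\frac12\sum_{\alp}\mu(\{\alp\})^2\geq\frac12\sum_x|f(x)|^{2p}.
\]
By Lemma~\ref{semiconvex} the left-hand side is at most
$r\bigl(\frac1{2\pi}+4pr+\frac92pr\bigr)$, which proves the theorem.

\medskip
One consequence is a rate in the mean ergodic theorem which is the
same for all these semigroups. If $\norm g\norm_p\leq1$ and
$f_t=t^{-1}\int_0^t\rme^{-i\theta s}T_sg\,\rmd s$, then
$\norm f_t\norm_p\leq1$ and $\norm Zf_t-i\theta f_t\norm_p\leq2/t$.
Normalizing $f_t$ we find that
\[
\norm f_t\norm_{2p}^{2p}\leq\frac2{\pi|\theta|t}+\frac{68p}{\theta^2t^2}.
\]

\begin{example}\label{sharp}
Both terms in Theorem~\ref{main} are needed, even for eigenvectors.
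If $Zf=\lam f$ and $\theta=\Im\lam$ then $r=|\Re\lam|/|\Im\lam|$. We
write $I=\sum|f(x)|^{2p}$.

First let $X$ be the set of $N$th roots of unity, where $N\geq3$. Put
$\zeta=\rme^{2\pi i/N}$ and $(Zg)(z)=g(\zeta z)-g(z)$. Then
$f(z)=N^{-1/p}z$ has eigenvalue $\zeta-1$, so
\[
r=\tan(\pi/N),\qquad I=1/N.
\]

Next let $X=\{0,1,2,\ldots\}$ and $(Zg)(n)=g(n+1)-g(n)$. Given $r>0$
put $\zeta=(1+ir)/(1+r^2)$, and let $f$ be the normalization of the
sequence $\zeta^n$. Its eigenvalue is $(-r^2+ir)/(1+r^2)$, which has
the prescribed ratio $r$, and
\[
I=\frac{1-|\zeta|^p}{1+|\zeta|^p}
=\tanh\Bigl(\frac p4\log(1+r^2)\Bigr).
\]

Let $\Phi_p(r)$ be the supremum of $I$ over all $Z$, $f$ and $\theta$
as in Theorem~\ref{main} with
$\norm Zf-i\theta f\norm\leq r|\theta|$. For $r\leq1$ the first
example, with $N=\lceil\pi/\arctan r\rceil$, gives
$\Phi_p(r)\geq1/N\geq r/5$. The second gives
$\Phi_p(r)\geq\tanh(pr^2/8)$. Since $\Phi_p$ is non-decreasing and at
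most $1$, we conclude that
\[
\lim_{r\to0}\frac{\Phi_p(r)}r=\frac1\pi,\qquad
c\leq\frac{\Phi_p(r)}{\min\{1,r+pr^2\}}\leq17
\]
for all $p\geq1$ and $r>0$, where $c>0$ is an absolute constant.
\end{example}

\section{Markov Semigroups}

One might hope that eigenvectors satisfy $I\leq r/\pi$, with no
second term. This is false for every $p\geq2$, because the second
example above has $I\geq1/3$ when $r=1$. We show that it is true for
$p=1$. We leave the range $1<p<2$ open, and have not optimized the
constant $17$.

We use the isoperimetric inequality in Hurwitz's form: a closed,
piecewise smooth curve of length $L$, not necessarily simple,
satisfies
\begin{equation}
\frac12\,\Im\oint\overline w\,\rmd w\leq\frac{L^2}{4\pi}.\label{eqiso}
\end{equation}
The use of convex polygons to locate eigenvalues goes back to
\cite{DD}, and an isoperimetric inequality was applied to finite
Markov chains in \cite{OIK}. In those papers an eigenvector supplies
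the vertices of a polygon. Here it supplies the sides.

\begin{lemma}\label{polygon}
Let $(z_x)_{x\in X}$ be complex numbers with $\sum|z_x|=1$, and put
$I=\sum|z_x|^2$. Let $\lam=-a+i\theta$ with $\theta\neq0$, and
suppose that
\begin{equation}
\sum_xh(\rme^{\lam t}z_x)\leq\sum_xh(z_x)\label{eqmono}
\end{equation}
for all $t\geq0$ and all sublinear $h\geq0$. Then
$\pi|\theta|I\leq a$. If also $\sum z_x=0$, then $I<1/2$ and
$|\theta|\leq a\cot(\pi I)$.
\end{lemma}

\Proof The choice $h(z)=|z|$ shows that $a\geq0$, and we may assume
that $\theta>0$. Let $F\subseteq X$ be a finite set with
$\delta:=\sum_{x\notin F}|z_x|<1$. List the non-zero $z_x$, $x\in F$,
as $z_1,\ldots,z_n$ in order of increasing argument. Here arguments
are measured in $[0,2\pi)$ from the direction of $-\sum_{x\in F}z_x$,
or from any direction if this sum vanishes. Placed end to end, the
$z_j$ form a path $\Gamma$ with vertices $v_0,\ldots,v_n$, where
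$v_j-v_{j-1}=z_j$. Followed by the chord from $v_n$ to $v_0$, this
path runs anticlockwise round a convex polygon $K$, which may be
degenerate.

By continuity some point of $\Gamma$ is equidistant from $v_0$ and
$v_n$. We translate $K$ so that this point is the origin, and put
\[
h(z)=\max_{w\in K}\Im(\overline wz).
\]
Then $h$ is sublinear and $0\leq h(z)\leq|z|$. Since $K$ lies to the
left of each of its sides, $h(z_j)=\Im(\overline{v_j}z_j)$. Also
$h(\rme^{\lam t}z_j)\geq\Im(\rme^{\lam t}\overline{v_j}z_j)$. Hence
(\ref{eqmono}) gives
\[
\Im\Bigl((\rme^{\lam t}-1)\sum_j\overline{v_j}z_j\Bigr)
\leq\delta\,|\rme^{\lam t}-1|.
\]
We have $2\,\Re(\overline{v_j}z_j)=|v_j|^2-|v_{j-1}|^2+|z_j|^2$ and
$|v_0|=|v_n|$. Therefore
\[
\sum_j\overline{v_j}z_j=\frac12I_F+2iA,\quad\mbox{where}\quad
I_F=\sum_j|z_j|^2,\quad A=\frac12\,\Im\int_\Gamma\overline w\,\rmd w.
\]
Dividing the previous inequality by $t$ and letting $t\to0$, we
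obtain
\begin{equation}
\theta I_F\leq4aA+2\delta|\lam|.\label{eqarea}
\end{equation}

Rotate the part of $\Gamma$ from $0$ to $v_n$ about the origin until
$v_n$ coincides with $v_0$. This closes the path and changes neither
its length nor $A$, so $4A\leq1/\pi$ by (\ref{eqiso}). Letting $F$
increase to $X$ in (\ref{eqarea}) proves the first assertion.

Now suppose that $\sum z_x=0$. Then $I\leq\max|z_x|\leq1/2$ and the
chord has length at most $\delta$. Put $\gamma=\pi I$, and replace
each side $z_j$ by an outward circular arc which subtends the angle
$2\gamma$ at its centre. The arc has length $|z_j|\gamma/\sin\gamma$,
and it adds $|z_j|^2(\gamma-\sin\gamma\cos\gamma)/(4\sin^2\gamma)$ to
the signed area. The chord makes a non-negative contribution to the
signed area because $0\in K$. By (\ref{eqiso}),
\[
4A\leq\frac1\pi\Bigl(\frac\gamma{\sin\gamma}+\delta\Bigr)^2
-I_F\,\frac{\gamma-\sin\gamma\cos\gamma}{\sin^2\gamma}.
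\]
As $F$ increases to $X$ the right-hand side tends to $I\cot\gamma$.
So (\ref{eqarea}) yields $\theta\leq a\cot(\pi I)$, and this excludes
$I=1/2$.

\medskip
We call a positive semigroup on $l^1(X)$ a Markov semigroup if
$\sum_x(T_tg)(x)=\sum_xg(x)$ for all $g$ and $t$.

\begin{theorem}\label{markov}
Let $Z$ generate a positive contraction semigroup on $l^1(X)$, and
let $Zf=\lam f$, where $f\neq0$ and $\lam\notin\R$. Put
$N(f)=\norm f\norm_1^2/\norm f\norm_2^2$. Then
\[
\pi\,|\Im\lam|\leq N(f)\,|\Re\lam|.
\]
If the semigroup is Markov then $N(f)>2$ and
\[
|\Im\lam|\leq\cot\bigl(\pi/N(f)\bigr)\,|\Re\lam|.
\]
\end{theorem}

\Proof By Lemma~\ref{jensen} the numbers $z_x=f(x)/\norm f\norm_1$
satisfy (\ref{eqmono}), and $I=1/N(f)$. In the Markov case
$\rme^{\lam t}\sum z_x=\sum z_x$ for all $t$, so $\sum z_x=0$. Apply
Lemma~\ref{polygon}.

\medskip
The cycles of Example~\ref{sharp} give equality in the second bound
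for every $N\geq3$. They also show that the constant $\pi$ in the
first cannot be increased.

\section{Feller Semigroups}

Let $X$ now be a second countable, locally compact Hausdorff space,
carrying a regular Borel measure $\rmd x$ of full support. Let $T_t$
be a positive contraction semigroup on $\cB=L^p(X,\rmd x)$ such that
$T_\tau\cB\subseteq C(X)$ for some $\tau>0$. For each $x$ the
functional $g\mapsto(T_\tau g)(x)$ is positive, and hence bounded. We
denote its norm by $\kappa(x)$. The function $\kappa$ is finite and
lower semicontinuous.

We keep the notation of Section~\ref{secpos}, and write
$J(\gamma,\delta)=\{\alp\in\T:\dist(\alp,\gamma)\leq\delta\}$. The
measure $\mu$ need no longer have atoms, so we estimate the mass of
short arcs instead.

\begin{lemma}\label{arcs}
If $\delta:X\to[0,\infty)$ is measurable and $s\in\R$ then
\[
\int\mu\bigl(J(\arg f(x)+s,\delta(x))\bigr)\,\rmd\nu(x)
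\leq\frac2\pi\Bigl(\int\delta\,\rmd\nu+32pr\Bigr).
\]
\end{lemma}

\Proof If $\Lip(g)\leq1$ then $|g-m(g)|\leq\pi/2$, so the integral of
$(g-m(g))_+$ over $[0,2\pi]$ is at most $\pi^2/2$. Lemma~\ref{equi}
gives $|\int g\,\rmd\mu-m(g)|\leq16pr$. By the Kantorovich--Rubinstein
duality theorem, $\mu$ and $m$ have a coupling in which the mean
distance is at most $16pr$. Hence there is a random pair $(x,U)$, with
marginal laws $\nu$ and $m$, such that $V=\dist(\arg f(x),U)$ has
expectation ${\bf E}V\leq16pr$.

Let $(x',U',V')$ be an independent copy of $(x,U,V)$. The integral to
be estimated is the probability that
$\dist(\arg f(x)+s,\arg f(x'))\leq\delta(x)$. On this event
\[
\dist(U+s,U')\leq2(\delta(x)+V)\quad\mbox{or}\quad
\dist(U+s,U')\leq2V'.
\]
Since $U'$ is uniform and independent of $(x,U)$, the first
alternative has probability at most $\frac2\pi{\bf E}(\delta(x)+V)$.
Since $U$ is uniform and independent of $(x',U')$, the second has
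probability at most $\frac2\pi{\bf E}V'$.

\begin{theorem}\label{feller}
Under the assumptions of this section, let $f\in\Dom(Z)$,
$\norm f\norm=1$, $0\neq\theta\in\R$ and
$\eps=\norm Zf-i\theta f\norm$. Then
\[
\int_X\min\Bigl\{1,\frac{|f(x)|^p}{\kappa(x)^p}\Bigr\}\,|f(x)|^p\,\rmd x
\leq\frac{41p\eps}{|\theta|}+7\sqrt{p\eps\tau},
\]
where the minimum is taken to be $1$ if $\kappa(x)=0$. The left-hand
side is strictly positive, so in particular $P\subseteq\{0\}$.
\end{theorem}

\Proof Fix a Borel representative of $f$, and use continuous
representatives on the range of $T_\tau$. Put
\[
u=|f|,\qquad b=|T_\tau f-\rme^{i\theta\tau}f|,\qquad d=T_\tau u-u.
\]
The following integrals are over $\{u>0\}$. H\"older's inequality
gives $\int bu^{p-1}\leq\eps\tau$, by (\ref{eqapprox}), and
$\int d\cdot u^{p-1}\leq0$, because $T_\tau$ is a contraction. Since
$d\geq-b$ we deduce that $\int|d|u^{p-1}\leq2\eps\tau$. Thus
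$D=(b+|d|)/u$ satisfies $\int D\,\rmd\nu\leq3\eps\tau$. Putting
$\delta(x)=\pi\sqrt{pD(x)}$, we have
\begin{equation}
\int\delta\,\rmd\nu\leq\pi\sqrt{3p\eps\tau}.\label{eqdelta}
\end{equation}

Fix $x$ with $u(x)>0$ and put $\gamma=\arg f(x)+\theta\tau$. We claim
that
\begin{equation}
\min\{1,u(x)^p/\kappa(x)^p\}\leq2\mu\bigl(J(\gamma,\delta(x))\bigr).
\label{eqpoint}
\end{equation}
This is clear if $\delta(x)\geq\pi$. Otherwise let
$\delta(x)<\sigma<\pi$ and put
$v=\Re(\rme^{-i\gamma}f)-u\cos\sigma$. We have $v\leq(1-\cos\sigma)u$
where $\arg f\in J(\gamma,\sigma)$, and $v\leq0$ elsewhere. Therefore
\[
(T_\tau v)(x)\leq(1-\cos\sigma)\,\kappa(x)\,\mu(J(\gamma,\sigma))^{1/p}.
\]
On the other hand
\[
(T_\tau v)(x)\geq u(x)-b(x)-(u(x)+d(x))\cos\sigma
\geq(1-\cos\sigma-D(x))\,u(x),
\]
and $1-\cos\sigma\geq2\sigma^2/\pi^2>2pD(x)$. Consequently
\[
\kappa(x)^p\mu(J(\gamma,\sigma))\geq\Bigl(1-\frac1{2p}\Bigr)^pu(x)^p
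\geq\frac12u(x)^p.
\]
Letting $\sigma$ decrease to $\delta(x)$ proves (\ref{eqpoint}). We
integrate (\ref{eqpoint}) with respect to $\nu$ and use
Lemma~\ref{arcs} and (\ref{eqdelta}). The theorem follows because
$128/\pi<41$ and $4\sqrt3<7$.

\begin{example}
The exponent $1/2$ of $\eps$ is optimal. Let $X=\T$ with the measure
$m$, and let $Zg=g'+\eps g''$, $f(x)=\rme^{ix}$ and $\theta=1$. The
convolution kernel $q$ of $T_\tau$ has $\norm q\norm_1=1$, so
\[
\kappa(x)^p\leq\norm q\norm_\infty\leq\sum_{n\in\Z}\rme^{-\eps\tau n^2}
\leq1+\sqrt{\pi/(\eps\tau)}.
\]
The integral in Theorem~\ref{feller} is therefore at least
$(1+\sqrt{\pi/(\eps\tau)})^{-1}$.
\end{example}

\section{Unbounded Semigroups}

In this section $\cB$ is any complex Banach lattice and $T_t$,
$t\geq0$, is a semigroup of positive operators on $\cB$ with $T_0=I$.
Unless stated otherwise we assume neither continuity in $t$ nor any
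bound on $\norm T_t\norm$. The semigroup is irreducible if it has no
closed invariant ideals other than $0$ and $\cB$.

We say that a positive operator $K$ has property (C) if, for all
$u\in\cB_+$ and $\psi\in\cB^*_+$, the set $\{Kg:|g|\leq u\}$ is
totally bounded for the seminorm $\psi(|\cdot|)$. This property is
preserved by composition on either side with positive operators. It
holds if $K$ is AM-compact, that is, if $K$ maps order intervals to
relatively compact sets. Examples are positive compact operators,
positive kernel operators on $L^p$, and all positive operators on
atomic lattices with order continuous norm; see \cite{GG}. The
operator $T_\tau$ of the last section is also AM-compact. Indeed an
order bounded sequence in $L^p$ has a weakly convergent subsequence,
whose image converges pointwise and hence, being dominated, in norm.

Suppose that
\begin{equation}
T_tf=\rme^{i\theta t}f\quad\mbox{for all }t\geq0,\qquad
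f\neq0,\quad0\neq\theta\in\R.\label{eqeigen}
\end{equation}
Put $u=|f|$ and $d_t=T_tu-u$. Then $d_t\geq0$ and
$T_sd_t=d_{s+t}-d_s$. Hence $d_t$ increases with $t$, and
\[
\cJ=\overline{\{g\in\cB:|g|\leq Cd_t\mbox{ for some }C,t\geq0\}}
\]
is a closed invariant ideal. We distinguish two cases according to
whether $u$ belongs to $\cJ$.

\begin{lemma}\label{inJ}
If $u\in\cJ$ then there exists $g\in\cB_+$ such that
$\varphi(T_tg)\to+\infty$ as $t\to\infty$ for every
$\varphi\in\cB^*_+$ with $\varphi(u)>0$.
\end{lemma}

\Proof There are $v_n\geq0$ and constants $C_n,s_n\geq0$ with
$\norm v_n\norm\leq2^{-n}$ and $u\leq v_n+C_nd_{s_n}$. Put
$g=u+\sum_nv_n$. The function $c(t)=\varphi(T_tu)$ is non-decreasing,
and if it is unbounded we are done. Otherwise
$\varphi(T_td_s)=c(t+s)-c(t)\to0$ for each $s$. Hence
$\liminf_{t\to\infty}\varphi(T_tv_n)\geq\varphi(u)$ for every $n$.
Summing over $n$ completes the proof.

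\medskip
In the other case we use the powers of the phase of $f$, modulo an
invariant ideal. This is a standard device of Perron--Frobenius
theory; see \cite[Chapter C-III]{N}.

\begin{lemma}\label{notinJ}
If $u\notin\cJ$ then there exists $\psi\in\cB^*_+$ with $\psi(u)=1$
such that $\psi(Ku)=0$ whenever $K$ has property {\rm (C)} and
$0\leq K\leq T_s$ for some $s$.
\end{lemma}

\Proof Kakutani's representation theorem identifies the ideal
generated by $u$ with a space $C(\Omega)$, in such a way that $u$
becomes $1$ and $f$ becomes a function of modulus one. For
$w\in C(\T)$ let $[w]\in\cB$ correspond to $w\circ\arg f$, and put
$w_t(\alp)=w(\alp+\theta t)$. Note that $[1]=u$ and $|[w]|=[|w|]$.

If $w\in C^2(\T)$ is real and $C=\norm w''+w\norm_\infty$, then
$C\pm w$ extend to sublinear functions. The proof of
Lemma~\ref{jensen} and (\ref{eqeigen}) give
$[C\pm w_t]\leq T_t[C\pm w]$, or equivalently
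$|T_t[w]-[w_t]|\leq Cd_t$. By linearity and density,
\begin{equation}
T_t[w]-[w_t]\in\cJ\quad\mbox{for all }w\in C(\T),\ t\geq0.\label{eqmodJ}
\end{equation}

Since $\cB/\cJ$ is a Banach lattice, some $\psi_0\in\cB^*_+$ vanishes
on $\cJ$ and has $\psi_0(u)=1$. By Baire's theorem the set
$\{t:\norm T_t\norm\leq M\}$ is dense in some interval if $M$ is
large enough. By the semigroup law we may increase $M$ so that the
interval has length greater than $2\pi/|\theta|$. We can then choose
$t_j$ with $\norm T_{t_j}\norm\leq M$ such that the sequence
$\theta t_j$ is equidistributed in $\T$. Let $\psi$ be a weak*
cluster point of $n^{-1}\sum_{j=1}^n\psi_0\circ T_{t_j}$. It is
positive and vanishes on $\cJ$. The averages of the $w_{t_j}$
converge uniformly to $m(w)$, so (\ref{eqmodJ}) implies that
$\psi([w])=m(w)$. In particular $\psi(u)=1$. Using (\ref{eqmodJ})
again we obtain
\begin{equation}
\psi(|T_s[w]|)=m(|w|)=\psi(T_s[|w|]).\label{eqhom}
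\end{equation}

Let $K$ be as in the statement. The formula $\rho(w)=\psi(K[w])$
defines a positive measure $\rho$ on $\T$ of mass $b=\psi(Ku)$, and
$\rho\leq m$ by (\ref{eqhom}). From (\ref{eqhom}) and
\[
|K[w]|\geq|T_s[w]|-(T_s-K)[|w|]
\]
we get $\psi(|K[w]|)\geq\rho(|w|)$. Take
$w=\rme^{in\alp}-\rme^{ij\alp}$ with integers $n\neq j$. The set
$\{|w|<b\}$ has $m$-measure $\frac2\pi\arcsin(b/2)\leq b/2$, so
$\rho(|w|)\geq b^2/2$. The vectors $K[\rme^{in\alp}]$ are therefore
at mutual distance at least $b^2/2$ for the seminorm $\psi(|\cdot|)$.
Property (C) forces $b=0$.

\begin{theorem}\label{diverge}
Let $T_t$ be a semigroup of positive operators on a complex Banach
lattice $\cB$. Suppose that either
\begin{enumerate}
\item[{\rm (a)}] some $T_s$ has property {\rm (C)}, or
\item[{\rm (b)}] the semigroup is irreducible and some $T_s$ dominates
a non-zero positive operator $K$ with property {\rm (C)}.
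\end{enumerate}
If {\rm (\ref{eqeigen})} holds then there exists $g\in\cB_+$ such that
\[
\lim_{t\to\infty}\varphi(T_tg)=+\infty
\]
for every $\varphi\in\cB^*_+$ with $\varphi(|f|)>0$.
\end{theorem}

\Proof By Lemma~\ref{inJ} it is enough to show that $u\in\cJ$. If
not, let $\psi$ be as in Lemma~\ref{notinJ}. In case (a) we reach the
contradiction $1=\psi(u)\leq\psi(T_su)=0$.

In case (b) the closed ideal generated by the orbit of any non-zero
positive vector is invariant, and so equals $\cB$. Hence
$y=KT_tu\neq0$ for some $t$. For each $\sigma\geq0$ the operator
$T_\sigma KT_t$ has property (C) and is dominated by
$T_{\sigma+s+t}$, so $\psi(T_\sigma y)=0$. Thus $\psi$ vanishes on
the closed ideal generated by the orbit of $y$. This ideal is $\cB$,
which contradicts $\psi(u)=1$.

\medskip
For a strongly continuous semigroup satisfying (a) or (b), it follows
that $P\subseteq\{0\}$ as soon as
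$\liminf_{t\to\infty}\norm T_tg\norm<\infty$ for each $g\geq0$. The
same holds if the Ces\`aro or Abel means of each positive orbit are
bounded along some sequence, which may depend on the orbit. This
covers the bounded and Abel bounded cases treated in
\cite{D,Gr,K,A,G}. On $l^p(X)$ we can also estimate the growth in
terms of the decay of the eigenvector.

\begin{proposition}\label{tail}
Let $Z$ generate a positive, strongly continuous semigroup on
$l^p(X)$ with growth bound $0$, and suppose that
{\rm (\ref{eqeigen})} holds. If $F\subseteq X$ has $N\geq1$ points
and $a=\pi|\theta|/(4N)$ then
\[
\norm a(a-Z)^{-1}\norm\;\norm f\chi_{X\setminus F}\norm
\geq\norm f\norm/2.
\]
\end{proposition}

\Proof Choose a positive functional $\psi$ of norm one with
$\psi(u)=\norm f\norm$. Put $\varphi=\psi\circ a(a-Z)^{-1}$, and
identify $\varphi$ with a function on $X$. The Laplace formula for
the resolvent shows that $\varphi\geq0$, that
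$\varphi\circ T_t\leq\rme^{at}\varphi$, and that
$L:=\varphi(u)\geq\norm f\norm$. By Lemma~\ref{jensen} the numbers
$z_x=\varphi(x)f(x)/L$ satisfy (\ref{eqmono}) with $\lam=-a+i\theta$.
Lemma~\ref{polygon} gives $\sum|z_x|^2\leq1/(4N)$, whence
$\sum_{x\in F}|z_x|\leq1/2$. Therefore
$\norm\varphi\norm\,\norm f\chi_{X\setminus F}\norm\geq L/2$.

\medskip
No rate of divergence can be added to Theorem~\ref{diverge} in
general. Once any growth is allowed, $P$ need not even be closed
under integer multiples.

\begin{theorem}\label{slow}
Let $1\leq p<\infty$, and let $\omega:[0,\infty)\to\R$ satisfy
$\inf\omega>1$ and $\omega(t)\to\infty$ as $t\to\infty$. Let
$S\subseteq\R$ be countable, with $0\in S$ and $S=-S$. Then there is
a positive, strongly continuous semigroup on $l^p(X)$, with $X$
countable, such that $\norm T_t\norm\leq\omega(t)$ for all $t\geq0$
and $P=S$.
\end{theorem}

\Proof We may assume that $\omega(t)\leq2+t$. The case $S=\{0\}$ is
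trivial, and by taking direct sums it suffices to treat
$S=\{0,\pm\theta\}$ with $\theta>0$.

Let $3\leq N_1<N_2<\ldots$ be integers, and let $X_n$ be the set of
$N_n$th roots of unity with the uniform probability measure. The
$l^p$ direct sum $\cB$ of the spaces $\cB_n=L^p(X_n)$ is
isometrically lattice isomorphic to $l^p$. Put
\[
\zeta_n=\rme^{2\pi i/N_n},\qquad c_n=\frac\theta{\sin(2\pi/N_n)},\qquad
a_n=\theta\tan(\pi/N_n),
\]
so that $c_n(\zeta_n-1)=i\theta-a_n$ and $a_n$ decreases to $0$. We
define $Z=D+V$, where
\begin{eqnarray*}
(Dg)_n(z)&=&c_n\bigl(g_n(\zeta_nz)-g_n(z)\bigr)-a_ng_n(z),\\
(Vg)_n(z)&=&8a_n\int_{X_{n+1}}\bigl(1+\Re(z\overline w)\bigr)
g_{n+1}(w)\,\rmd w.
\end{eqnarray*}
On its maximal domain $D$ generates a positive semigroup which has
norm $\rme^{-a_nt}$ on $\cB_n$. The kernel $1+\Re(z\overline w)$ is
doubly stochastic, so $V$ is positive and maps $\cB_{n+1}$ to $\cB_n$
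with norm $8a_n$. Hence $Z$ generates a positive semigroup $T_t$.

For $k\geq1$, the $k$th term of the Dyson--Phillips series of $T_t$
vanishes on $\cB_1,\ldots,\cB_k$ and maps $\cB_{n+k}$ to $\cB_n$ with
norm at most
\[
\prod_{j=n}^{n+k-1}\Bigl(8a_j\int_0^t\rme^{-a_js}\,\rmd s\Bigr)
\leq8^k\min\{1,a_kt\}.
\]
The hypotheses on $\omega$ allow us to choose each $N_k$ so large
that $16^k\min\{1,a_kt\}\leq\omega(t)-1$ for all $t\geq0$. Then
\[
\norm T_t\norm\leq1+\sum_{k=1}^\infty2^{-k}(\omega(t)-1)=\omega(t).
\]

It remains to solve $Zg=i\beta g$ for real $\beta$. Let $y_n(j)$ be
the coefficient of $z^j$ in the Fourier expansion of $g_n$. If
$j\not\equiv0,\pm1$ modulo $N_n$ then $V$ contributes nothing to this
coefficient. The corresponding eigenvalue of $D$ has negative real
part, so $y_n(j)=0$. The remaining equations are
\[
8a_ny_{n+1}(0)=(a_n+i\beta)\,y_n(0),\qquad
4a_ny_{n+1}(\pm1)=\bigl(2a_n+i(\beta\mp\theta)\bigr)\,y_n(\pm1).
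\]
Let $j\in\{0,\pm1\}$. If $\beta\neq j\theta$ then every non-zero
solution $y_n(j)$ is unbounded, because $a_n\to0$. Hence
$P\subseteq\{0,\pm\theta\}$. Conversely $g_n(z)=8^{-n}$ and
$g_n(z)=2^{-n}z^{\pm1}$ define elements of $\Dom(Z)$ which are
eigenvectors for $0$ and $\pm i\theta$ respectively.

\begin{thebibliography}{99}

\bibitem{A} W. Arendt, Positive semigroups of kernel operators,
Positivity 12 (2008) 25--44.

\bibitem{D} E. B. Davies, Triviality of the peripheral point
spectrum, J. Evol. Equ. 5 (2005) 407--415; arXiv:math/0502069.

\bibitem{DD} N. Dmitriev and E. Dynkin, On characteristic roots of
stochastic matrices, Izv. Akad. Nauk SSSR Ser. Mat. 10 (1946)
167--184.

\bibitem{G} M. Gerlach, On the peripheral point spectrum and the
asymptotic behavior of irreducible semigroups of Harris operators,
Positivity 17 (2013) 875--898.

\bibitem{GG} M. Gerlach and J. Gl\"uck, Convergence of positive
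operator semigroups, Trans. Amer. Math. Soc. 372 (2019) 6603--6627;
arXiv:1705.01587.

\bibitem{GH} J. Gl\"uck and M. Haase, Asymptotics of operator
semigroups via the semigroup at infinity, in Positivity and
Noncommutative Analysis, Birkh\"auser, 2019; arXiv:1811.07955.

\bibitem{Gr} G. Greiner, Spektrum und Asymptotik stark stetiger
Halbgruppen positiver Operatoren, Sitzungsber. Heidelb. Akad. Wiss.
Math.-Natur. Kl. (1982) 55--80.

\bibitem{K} V. Keicher, On the peripheral spectrum of bounded
positive semigroups on atomic Banach lattices, Arch. Math. 87 (2006)
359--367.

\bibitem{KOI} A. Kolchinsky, N. Ohga and S. Ito, Cycle affinity and
winding localize eigenvalues of Markov generators, arXiv:2605.15884.

\bibitem{N} R. Nagel (ed.), One-parameter Semigroups of Positive
Operators, Lecture Notes in Math. 1184, Springer, 1986.

\bibitem{OIK} N. Ohga, S. Ito and A. Kolchinsky, Thermodynamic bound
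on the asymmetry of cross-correlations, Phys. Rev. Lett. 131 (2023)
077101; arXiv:2303.13116.

\bibitem{W} M. P. H. Wolff, Triviality of the peripheral point
spectrum of positive semigroups on atomic Banach lattices, Positivity
12 (2008) 185--192.

\end{thebibliography}
\end{document}
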